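\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proof}{{\noindent\it Proof.}}{\hfill $\square$\par\medskip}

\begin{document}

\title{A short proof of the Chen--Ma conjecture on odd paths with equal-degree endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s and Hajnal asked whether $n^2+n+1$ edges on $2n+1$ vertices force a path of length three whose endpoints have equal degree.
Chen and Ma proved this for $n\ge 600$ and conjectured the analogue for longer odd paths.
For length $2\ell+1\ge 7$, Zhao, Wang and Lu proved the conjecture and showed that $K_{n,n+1}$ is the only extremal graph once $n$ exceeds an unspecified polynomial in $\ell$.
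We give a short, self-contained proof of their theorem, valid for all $n\ge 1000\ell^2$.
The same argument settles the case of an even number of vertices, which they left open.
\end{abstract}

\section{Introduction}

The following question of Erd\H{o}s and Hajnal dates from 1991.

\begin{problem}[Erd\H{o}s and Hajnal~\cite{Erdos}]
Must a graph with $2n+1$ vertices and $n^2+n+1$ edges contain a path of length three whose endpoints have the same degree?
\end{problem}

One edge fewer is not enough: every odd path in $K_{n,n+1}$ has one endpoint of degree $n$ and the other of degree $n+1$.
Chen and Ma showed that this is the only obstruction when $n$ is large.

\begin{theorem}[Chen and Ma~\cite{CM}]
For $n\ge 600$, every graph other than $K_{n,n+1}$ with $2n+1$ vertices and at least $n^2+n$ edges has a path of length three with equal-degree endpoints.
\end{theorem}

Liu and Zeng~\cite{LZ3} extended this to all $n\ge 2$.
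Chen and Ma also predicted that longer odd paths have the same threshold.

\begin{conjecture}[Chen and Ma~\cite{CM}]
Fix $\ell\ge 2$ and let $n$ be large. A graph on $2n+1$ vertices in which no path of length $2\ell+1$ has equal-degree endpoints has at most $n^2+n$ edges.
\end{conjecture}

Liu and Zeng~\cite{LZ5} proved the case $\ell=2$.
Zhao, Wang and Lu~\cite{ZWL} proved all cases $\ell\ge 3$, together with uniqueness of the extremal graph, for $n$ at least some polynomial in $\ell$.
Attwa, Az\'ocar Carvajal, Boyadzhiyska, Pierron and Taraz~\cite{AABPT} then found a short proof of the asymptotic bound $(1+o(1))n^2$.
The corresponding problem for even lengths was solved by Chen, Liu and Zeng~\cite{CLZ}.
In this paper we give a short proof of the exact theorem of Zhao, Wang and Lu, with an explicit polynomial.

\begin{theorem}\label{thm:main}
Let $\ell\ge 3$ and $n\ge 1000\ell^2$. Suppose that $G$ has $2n+1$ vertices and at least $n^2+n$ edges, and that no path of length $2\ell+1$ in $G$ has endpoints of equal degree. Then $G=K_{n,n+1}$.
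\end{theorem}

The proof has two steps.
One degree count shows that the maximum degree is at most $1.1n$.
After that, if $G\ne K_{n,n+1}$, we attach three greedy paths to a triangle so that a common neighbor of any two of their ends completes a forbidden path. The three ends have too many neighbors to avoid this.

The first step builds on earlier work.
Its vertex partition, Claim~\ref{cl:distinct} and the resulting degree estimates are adapted from~\cite[Section~4]{ZWL}, which develops the method of Chen and Ma~\cite{CM}; related counts appear in~\cite{AABPT}.
In~\cite{ZWL} the partition is used only when no degree above $n$ is repeated, and it leads to several optimization subcases.
Here the identity~\eqref{eq:identity} removes both that restriction and the subcases.
The three-path argument of the second step then takes the place of the structural analysis in~\cite[Section~3]{ZWL}.

\section{Preliminaries}

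We write $e(G)$ for the number of edges of $G$, and $G[U]$ for the subgraph induced by a vertex set $U$.
The neighborhood $N(v)$ and the degree $d(v)$ always refer to the whole graph $G$.
The length of a path is its number of edges.

It costs nothing to allow an even number of vertices, and we will use this in Section~\ref{sec:conclusion}.
Throughout, $\ell\ge 3$, $n\ge 1000\ell^2$, and $G$ is a graph on $\nu\in\{2n,2n+1\}$ vertices in which no path of length $2\ell+1$ has equal-degree endpoints. We assume that
\begin{equation}\label{eq:edges}
e(G)\ge (n+1)(\nu-n-1).
\end{equation}
The right side is $n^2+n$ for $\nu=2n+1$ and $n^2-1$ for $\nu=2n$.
In both cases the degree sum $S=2e(G)$ satisfies
\begin{equation}\label{eq:S}
2S\ge \nu^2-4.
\end{equation}
Let $\Delta$ be the maximum degree and put $r=\nu-\Delta$.
By averaging, $\Delta\ge n+1$ if $\nu$ is odd and $\Delta\ge n$ if $\nu$ is even. Hence $1\le r\le n$.

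Our first claim is the familiar maximum-degree proof of Mantel's theorem~\cite{Mantel}.

\begin{claim}\label{cl:triangle}
If $\Delta\ge n+1$, then either $G=K_{\nu-n-1,\,n+1}$, or $G$ has a triangle $uwz$ with $d(u)=\Delta$ and $d(w)>r$.
\end{claim}

\begin{proof}
If a vertex $u$ of degree $\Delta$ has a neighbor $w$ with $d(w)>r$, then $d(u)+d(w)>\nu$, so $u$ and $w$ have a common neighbor $z$.

Assume that there is no such pair, and fix $u$ with $d(u)=\Delta$.
The $\Delta$ vertices of $N(u)$ have degree at most $r$, and the other $r$ vertices have degree at most $\Delta$. Thus $e(G)\le \Delta(\nu-\Delta)$.
By~\eqref{eq:edges}, we get $\Delta=n+1$ and equality holds, so all vertices outside $N(u)$ have degree $\Delta$.
Since $\Delta>r$, our assumption makes them pairwise nonadjacent, and so each is adjacent to all of $N(u)$.
This accounts for all $r\Delta$ edges, and $G=K_{r,\Delta}$.
\end{proof}

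Section~\ref{sec:large} rules out $\Delta>1.1n$, and Section~\ref{sec:small} treats $\Delta\le 1.1n$.

\section{Proof of Theorem~\ref{thm:main} in the \texorpdfstring{$\Delta>1.1n$}{Delta > 1.1n} case}\label{sec:large}

Fix a vertex $u$ of degree $\Delta$, and let
\[
A=\{v\in V(G)\mid d(v)\le r+2\ell\}.
\]
Starting from $G-A$, repeatedly delete a vertex that has at most $2\ell$ neighbors among the remaining vertices, for as long as one exists.
Let $B$ be the set of deleted vertices and $C$ the set of vertices that are left. Write $a,b,c$ for the sizes of $A,B,C$, so that $a+b+c=\nu$.

Each vertex of $C$ has at least $2\ell+1$ neighbors in $C$.
It also has at least $2\ell+1$ neighbors in $N(u)$, because its degree exceeds $r+2\ell$ and only $r$ vertices lie outside $N(u)$.

\begin{claim}\label{cl:distinct}
No two vertices of $C$ have the same degree.
\end{claim}

\begin{proof}
Let $x_0,y\in C$ be distinct, named so that $x_0\ne u$. It suffices to join them by a path of length $2\ell+1$.
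Greedily choose a path $x_0x_1\cdots x_{2\ell-1}$ in $G[C]$ that avoids $u$ and $y$; at each step at most $2\ell$ neighbors are unavailable.

If $y=u$, pick $p\in N(x_{2\ell-1})\cap N(u)$ off this path, and take $x_0\cdots x_{2\ell-1}\,p\,u$.
If $y\ne u$, pick distinct $p\in N(x_{2\ell-3})\cap N(u)$ and $q\in N(y)\cap N(u)$ outside the $(2\ell-1)$-element set $\{x_0,\dots,x_{2\ell-3},y\}$, and take $x_0\cdots x_{2\ell-3}\,p\,u\,q\,y$.
\end{proof}

We now add up the degrees in the three parts.
\begin{enumerate}
\item The degrees in $A$ sum to at most $a(r+2\ell)$.
\item There are at most $ab$ edges between $A$ and $B$. By the deletion rule, at most $2\ell b$ edges of $G-A$ meet $B$. So the degrees in $B$ sum to at most $b(a+4\ell)$.
\item By Claim~\ref{cl:distinct}, the degrees in $C$ sum to at most $c\Delta-\binom c2$.
\end{enumerate}
Therefore
\begin{equation}\label{eq:count}
S\le a(r+2\ell)+b(a+4\ell)+c\Delta-\binom c2 .
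\end{equation}
From here on we use only~\eqref{eq:count} and the fact that $a,b,c$ are nonnegative integers with sum $\nu$.
We may assume that $a\le\Delta$.
Indeed, if $a>\Delta$, then some $\Delta$ vertices have degree at most $r+2\ell$, so $S\le\Delta(r+2\ell)+r\Delta$, and~\eqref{eq:count} also holds with $(a,b,c)$ replaced by $(\Delta,r,0)$.

Since $\nu=a+b+c$ and $\Delta=\nu-r$, we have the identity
\begin{equation}\label{eq:identity}
\nu^2-(2ar+2ab+2c\Delta-c^2)=(a-r)^2+(b-r)^2+2r(\Delta-a),
\end{equation}
as both sides expand to $a^2+b^2+2r(c-a)$.
Combining~\eqref{eq:S}, \eqref{eq:count} and~\eqref{eq:identity} gives
\[
(a-r)^2+(b-r)^2+2r(\Delta-a)\le 4\ell a+8\ell b+c+4.
\]
Using $c\le r+(\Delta-a)$ and completing the squares, we obtain
\[
(a-r-2\ell)^2+(b-r-4\ell)^2+(2r-1)(\Delta-a)\le (12\ell+1)r+20\ell^2+4\le 25\ell^2r,
\]
where the last step uses $r\ge1$ and $\ell\ge3$.
All three terms on the left are nonnegative, and $1\le r\le n$. Hence
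\[
\Delta-a\le 25\ell^2\qquad\text{and}\qquad a-r\le 2\ell+5\ell\sqrt n .
\]
As $n\ge1000\ell^2$, it follows that
\[
2\Delta=\nu+(\Delta-a)+(a-r)\le 2n+26\ell^2+5\ell\sqrt n\le 2n+0.026n+0.16n<2.2n .
\]
So the case $\Delta>1.1n$ does not occur.

\section{Proof of Theorem~\ref{thm:main} in the \texorpdfstring{$\Delta\le1.1n$}{Delta <= 1.1n} case}\label{sec:small}

Let $W=\{v\in V(G)\mid d(v)\ge0.7n\}$, and let $m$ be the number of vertices outside $W$.
By~\eqref{eq:S},
\[
n\nu-2\le S\le 1.1n\nu-0.4nm,
\]
so $m\le \nu/4+5/n\le 0.5n+1$.
In particular, each vertex of $W$ has at least $0.2n-1$ neighbors in $W$.

\begin{claim}\label{cl:three}
There is no triangle $uwz$ with $d(u)=\Delta$ and $w\in W$.
\end{claim}

\begin{proof}
Suppose that $uwz$ is such a triangle.
The set $(N(u)\cap W)\setminus\{w,z\}$ has at least $\Delta-0.5n-3$ vertices, and their degrees take at most $\Delta-0.7n+1$ values.
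So it contains two vertices $v_1,v_2$ of equal degree.

Since $0.2n-1>3\ell+1$, we can greedily choose vertex-disjoint paths $Q_1,Q_2,Q_3$ in $G[W]$ that avoid $u$ and $z$, start at $v_1,v_2,w$, and have lengths $\ell$, $\ell-1$, $\ell-3$, respectively.
Let $x_i$ be the last vertex of $Q_i$ (so $x_3=w$ if $\ell=3$).
The three paths, together with $u$ and $z$, cover a set $F$ of $3\ell+1$ vertices.

Each $x_i$ has at least $0.7n-3\ell$ neighbors outside $F$, and $3(0.7n-3\ell)>\nu$.
Hence two of $x_1,x_2,x_3$ have a common neighbor $y\notin F$.
Each of the three possibilities gives a path between $v_1$ and $v_2$:
\[
\begin{array}{c|l|l}
\text{neighbors of }y&\text{path}&\text{length}\\ \hline
x_1,\ x_2& v_1Q_1x_1\;y\;x_2Q_2v_2& \ell+2+(\ell-1)\\
x_1,\ x_3& v_1Q_1x_1\;y\;x_3Q_3w\;u\;v_2& \ell+2+(\ell-3)+2\\
x_2,\ x_3& v_2Q_2x_2\;y\;x_3Q_3w\;z\;u\;v_1& (\ell-1)+2+(\ell-3)+3
\end{array}
\]
All three lengths equal $2\ell+1$, which contradicts $d(v_1)=d(v_2)$.
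\end{proof}

Since $r=\nu-\Delta\ge0.9n$, every vertex of degree greater than $r$ lies in $W$.
Claims~\ref{cl:triangle} and~\ref{cl:three} therefore show that
\begin{equation}\label{eq:final}
G=K_{\nu-n-1,\,n+1}\quad\text{whenever}\quad\Delta\ge n+1.
\end{equation}
For $\nu=2n+1$ we always have $\Delta\ge n+1$, so $G=K_{n,n+1}$. This proves Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

On $2n$ vertices with $n$ large, the unique extremal graph is $K_{n-1,n+1}$ for paths of length three~\cite{CM,LZ3} and of length five~\cite{LZ5}.
Zhao, Wang and Lu~\cite{ZWL} left the case of longer odd paths for future work.
It follows from what we have proved and one further paragraph.

\begin{theorem}
Let $\ell\ge 3$ and $n\ge 1000\ell^2$. Suppose that $G$ has $2n$ vertices and at least $n^2-1$ edges, and that no path of length $2\ell+1$ in $G$ has endpoints of equal degree. Then $G=K_{n-1,n+1}$.
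\end{theorem}

\begin{proof}
By Section~\ref{sec:large} and~\eqref{eq:final}, it remains to exclude $\Delta=n$.
In that case $S\ge2n^2-2$ shows that every degree is at least $n-2$ and that at most two degrees are smaller than $n$.
Thus $W=V(G)$ and every triangle contains a vertex of degree $\Delta$, so $G$ is triangle-free by Claim~\ref{cl:three}.
Let $X$ be the neighborhood of a vertex of degree $n$, and let $Y=V(G)\setminus X$.
Then $|X|=|Y|=n$, the set $X$ is independent, and its degrees sum to at least $n^2-2$. So at most two pairs in $X\times Y$ are nonadjacent.
Discard the vertices of these pairs and the vertices of degree less than $n$.
What remains contains a copy of $K_{n-4,n-4}$ whose vertices all have degree $n$ in $G$.
This copy contains a path of length $2\ell+1$, a contradiction.
\end{proof}

We have not optimized the constant $1000$.
The complete graph $K_{2n+1}$ shows that Theorem~\ref{thm:main} fails for $n\le\ell$, and it would be interesting to know whether a lower bound on $n$ that is linear in $\ell$ suffices.

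\end{document}
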